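\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\gm}{\mathsf{g}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[No minimal fibrations]{Non-Existence of Minimal Fibrations in Branched Covers of Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Anderson conjectured that no closed hyperbolic three-manifold is fibered by minimal surfaces. We prove this, up to finitely many exceptional pairs of monodromy and branching order, for the fibrations obtained from torus bundles by uniform branching.

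\begin{theorem}\label{thm:global}
There are an integer $n_0$ and matrices $\phi_1,\dots,\phi_k\in\SL_2(\Z)$ with the following property. Let $\phi\in\SL_2(\Z)$ be hyperbolic. Let $M$ be a closed three-manifold that finitely covers the mapping torus of $\phi$, branched over the zero section, with all branching orders equal to $n\ge2$. Give $M$ its hyperbolic metric. If the induced fibration of $M$ is isotopic to a fibration by minimal surfaces, then $n<n_0$, and $\pm\phi$ is conjugate to a power of some $\phi_i$.
\end{theorem}

Thus for $n\ge n_0$ no monodromy is exceptional. In that range a single leaf already gives a contradiction.

\begin{theorem}\label{thm:local}
Let $n\ge n_0$, and let $M$ be a hyperbolic three-manifold, not necessarily complete. Then every closed stable minimal surface of type $n$ in $M$ is isolated. In particular, no minimal surface of type $n$ is a leaf of a foliation of a neighborhood by closed minimal surfaces.
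\end{theorem}

Here \emph{isolated} means that no other $C^{2,\alpha}$-small normal graph is minimal. To define the type, let $T=\R^2/\Z^2$ and $T^*=T\setminus\{0\}$, and let $O_n$ be the orbifold $T$ with a cone point of order $n$ at $0$.

\begin{Def}
A closed two-sided minimal surface $S$ has \emph{type $n$} if there is an orbifold covering $S\to O_n$ under which both fundamental forms of $S$ are pulled back from $O_n$. A \emph{minimal foliation of type $n$} is a hyperbolic metric on the product of $O_n$ with an open interval in which every slice $O_n\times\{t\}$ is minimal.
\end{Def}

\begin{remarks}
(i) Nothing is assumed about the speed at which the leaves move, and no curve in the fiber needs to be short.

(ii) Theorem~\ref{thm:global} applies to fibers of every large genus; see section~\ref{sec:example}.

(iii) We do not prove Anderson's conjecture in general. The argument needs a one-dimensional Teichm\"uller space. It gives no value for $n_0$, and it does not decide whether the finitely many exceptions occur.
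\end{remarks}

\subsection{Context.}
The conjecture appears in \cite[p.~289]{And}, where it is stated for local one-parameter families of closed minimal surfaces; see also Uhlenbeck \cite{Uhl}. Hass \cite{Has}, in work that began in conversations with Thurston, and Huang and Wang \cite{HW} found fibered manifolds with no minimal fibration. Their obstruction is an area comparison in a deep tube around a short geodesic homotopic into the fiber. Wolf and Wu \cite{WW} allowed any hyperbolic three-manifold, and excluded the foliations whose normal speed is a function of the principal curvatures.

Like Wolf and Wu, we combine the structure equation of a leaf with the Jacobi equation for the speed. We place no condition on the speed. Instead we study the pair of equations over the whole moduli space of possible leaves.

\subsection{Method.}
A leaf of a minimal foliation carries a positive Jacobi field. For each conformal structure $\tau$ on $O_n$, exactly one solution of the Gauss equation has this property. This \emph{critical} solution defines an area function $A_*$ and a Riemannian metric on the Teichm\"uller space $\H$. We show that the metric is negatively curved, and that a minimal foliation projects to a closed geodesic in moduli space on which $A_*$ is constant.

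We do not estimate $A_*$ along this geodesic. We let the cone angle $2\pi\theta$ vary instead. The metric and the area function are analytic in $\theta$, \emph{including at the cusp $\theta=0$}. So if $A_*$ is constant on the geodesic for infinitely many $\theta=1/n$, it is constant on it for all $\theta<1$. As $\theta\to1$, the first non-constant term of $A_*$ is an Eisenstein series, and this series is constant on no geodesic.

Several ingredients come from earlier work. Critical solutions on smooth surfaces are due to Uhlenbeck \cite{Uhl} and Huang--Lucia \cite{HL}. The space of minimal germs was studied by Taubes \cite{Tau}, and with cone points by Krasnov--Schlenker \cite{KS}. The view of a foliation as a Hamiltonian orbit over Teichm\"uller space goes back to Moncrief \cite{Mon} in the Lorentzian setting. Our curvature identity is a case of the Toda equation of \cite{BF}, as one expects from Donaldson's hyperk\"ahler metric \cite{Don}; compare the geodesics in Hitchin's folded model \cite{Hit}. The limit $\theta\to1$ corresponds to the collapse to Sol of Heusener--Porti--Su\'arez \cite{HPS}. We prove directly what we need from these sources.

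\subsection{Organization.}
Section~\ref{sec:gauss} constructs the critical solutions, and section~\ref{sec:angle} treats their dependence on the cone angle. Section~\ref{sec:equations} derives the geodesic equation and the curvature identity. The theorems are proved in section~\ref{sec:proof}, and section~\ref{sec:example} gives examples.

\section{The Gauss equation on a cone torus}\label{sec:gauss}

Let $x_1,x_2$ be the coordinates on $T$. For $\tau$ in the upper half-plane $\H$, put
\[
y=\im\tau,\qquad \zeta=x_1+\tau x_2,\qquad w=\zeta/\sqrt y .
\]
Unless we say otherwise, $\Delta$, $\nabla$ and $\int$ refer to the unit area metric $|dw|^2$. For $0\le\theta<1$, let $\rho\,|dw|^2$ be the metric of curvature $-1$ with cone angle $2\pi\theta$ at $0$, or with a cusp if $\theta=0$ \cite{Hei}. Then $\int\rho=2\pi(1-\theta)$, and $\rho\to\infty$ at $0$.

Since a point has zero capacity, the maximum principle applies to bounded functions on $T^*$. For the same reason, Green's identities hold for bounded functions with integrable Laplacian.

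Let $g=e^{2u}|dw|^2$ and $\II=\re q$, where $q=c\,dw^2$ with $c\in\C$. Then $\II$ is a trace-free Codazzi tensor with eigenvalues $\pm\kappa$, where $\kappa=|c|e^{-2u}$. The Gauss equation $K=-1-\kappa^2$ reads
\begin{equation}\label{eq:gauss}
\Delta u=e^{2u}+Ue^{-2u}\quad\text{on }T^*,\qquad U=|c|^2 .
\end{equation}
A \emph{solution} is a pair $(u,U)$ satisfying \eqref{eq:gauss}, with $U>0$ and $\psi=\log\rho-2u$ bounded. In terms of $\psi$, the equation is
\begin{equation}\label{eq:psi}
-\Delta\psi=N(\psi,U):=2\rho(e^{-\psi}-1)+2U\rho^{-1}e^{\psi}.
\end{equation}
The maximum principle gives $\psi\ge0$. Write $dA$ for the area form of $g$, and set
\[
A=\int e^{2u},\qquad Z=U\int e^{-2u}=\int\kappa^2\,dA .
\]
Integrating \eqref{eq:psi} gives $A+Z=2\pi(1-\theta)$. The linearization
\[
L=-\Delta-N_\psi=-\Delta+2e^{2u}-2Ue^{-2u}
\]
is $e^{2u}$ times the Jacobi operator. We call a solution \emph{critical} if $Lf=0$ for some bounded $f>0$.

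\begin{lem}\label{lem:critical}
For each $(\theta,\tau)$ there is exactly one critical solution $(u_*,U_*)$, and the bounded kernel of its operator $L$ is spanned by $f$. Every solution has $U\le U_*$, and $\frac14\min\rho^2\le U_*\le\pi^2$.
\end{lem}

\begin{proof}
The function $N$ is strictly convex in $\psi$ and increasing in $U$. If $(\psi,U)$ is critical and $(\psi',U')$ is any solution, then
\[
0=\int f\,L(\psi'-\psi)\ge 2(U'-U)\int f\rho^{-1}e^{\psi'},
\]
with strict inequality unless $\psi'=\psi$. This proves uniqueness and maximality.

For existence, let $X$ be the space of bounded $h$ with $\rho^{-1}\Delta h$ bounded. If $V$ is bounded and $\inf V>0$, then $-\rho^{-1}\Delta+V:X\to L^\infty$ has a positive inverse, by exhaustion and the maximum principle. So monotone iteration applies to \eqref{eq:psi}. The function $0$ is a subsolution, and $\log2$ is a supersolution when $U\le\frac14\min\rho^2$. Let $U_*$ be the supremum of the values of $U$ that occur. For $U<U_*$ there is a least solution $\psi_U$, and it increases with $U$.

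For $U<U'<U_*$, convexity shows that $\psi_{U'}-\psi_U$ is a positive supersolution of the operator $L$ at $\psi_U$. Hence $L\ge0$ as a quadratic form. Testing with $1$ gives $Z\le A$. Therefore $Z\le\pi$, and $U\le AZ\le\pi^2$ by Cauchy--Schwarz.

We bound $\psi=\psi_U$ as in \cite{BrM}. Let $G$ be defined by
\[
\Delta G=2\pi(1-\delta_0),\qquad \int G=0,
\]
so that $G=-\log|w|+O(1)$. Choose $C$ with $G+C\ge0$. The function $F=2U\rho^{-1}e^\psi$ satisfies $-\Delta\psi\le F$ and $\int F\le2\pi$. Hence
\begin{equation}\label{eq:green}
\psi-\textstyle\int\psi\le\frac1{2\pi}(G+C)*F .
\end{equation}
By Jensen's inequality, $\int e^{\frac32(\psi-\int\psi)}\le\int e^{\frac32(G+C)}<\infty$ and $\int\psi\le\log(\pi/U)+\int\log\rho$. So $F$ stays bounded in $L^{3/2}$ as $U\uparrow U_*$, and \eqref{eq:green} bounds $\psi$. In the limit we get a solution with $U=U_*$ and $L\ge0$.

The operator $\rho^{-1}L:X\to L^\infty$ is the invertible operator $-\rho^{-1}\Delta+2e^{-\psi}$ minus multiplication by $2U\rho^{-2}e^\psi$. This multiplication is compact, because $\rho^{-2}\to0$ at $0$. If $L$ had no kernel, the implicit function theorem would produce solutions with $U>U_*$. So $L$ has a kernel. Since $L\ge0$, the kernel is spanned by a positive function.
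\end{proof}

By uniqueness, $U_*$ and the corresponding values $A_*$ and $Z_*$ are $\SL_2(\Z)$-invariant functions of $\tau$.

\begin{lem}\label{lem:size}
Let $0<\theta_1<1$, and let $d$ be the distance from $\im\zeta$ to $y\Z$. There is a constant $C$ such that, for $\theta\le\theta_1$ and $y\ge1$,
\[
\rho\ge C^{-1}y(1+d)^{-2},\qquad C^{-1}\le y^2U_*\le C .
\]
\end{lem}

\begin{proof}
Let $\rho_1|d\zeta|^2$ be the hyperbolic metric on $\C/\Z$ with two cusps and cone angle $2\pi\theta_1$ at $0$. Then $\rho_1\ge C^{-1}(1+|\im\zeta|)^{-2}$. Lift $\rho$ to $\C/\Z$. The positive part of $\log(y\rho_1/\rho)$ is bounded, subharmonic and compactly supported, so it vanishes. By periodicity this gives the first inequality. Hence $\min\rho\ge C^{-1}/y$, and Lemma~\ref{lem:critical} gives the lower bound for $U_*$.

Let $m$ be the average of $u-\frac14\log U$ over horizontal circles, as a function of $\im w\in(0,\sqrt y)$. By Jensen's inequality, $m''\ge2\sqrt U\cosh2m$. Start at the midpoint, where $m=m_0$, and move in a direction in which $m$ does not decrease. Then
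\[
m'^2\ge2\sqrt U(\sinh2m-\sinh2m_0)\ge4\sqrt U\sinh(m-m_0).
\]
So $\sqrt y\le U^{-1/4}\int_0^\infty(\sinh x)^{-1/2}dx$, which is the upper bound.
\end{proof}

\section{Dependence on the cone angle}\label{sec:angle}

\begin{pro}\label{pro:analytic}
Let $(\theta_0,\tau_0)\in[0,1)\times\H$. On a full neighborhood of $(\theta_0,\tau_0,Z_*(\theta_0,\tau_0))$ in $\R\times\H\times\R$ there is a real-analytic function $U(\theta,\tau,Z)$ with the following properties.
\begin{enumerate}
\item For $\theta\ge0$ there are solutions $u(\theta,\tau,Z)$ with these values of $U$ and $Z$. They are analytic in the parameters, with values in $C^2_{\rm loc}(T^*)$.
\item The critical solution is the one with $U_Z=0$, and there
\begin{equation}\label{eq:UZZ}
U_{ZZ}=-U\,\frac{\int f^3(1+\kappa^2)\,dA}{\big(\int f\kappa^2\,dA\big)^3}<0 .
\end{equation}
\end{enumerate}
In particular, $U_*$ and $A_*$ extend analytically to a neighborhood of $[0,1)\times\H$.
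\end{pro}

\begin{proof}
At a critical solution, the linearization of \eqref{eq:gauss} is $L\dot u=-\dot Ue^{-2u}$. Pairing with $f$ shows that its bounded solutions are given by
\begin{equation}\label{eq:kernel}
\dot U=0,\qquad \dot u\ \text{a multiple of }f .
\end{equation}
For $\dot u=f$ we have $\dot Z=-2\int f\kappa^2\,dA\ne0$.

\emph{Step 1: the case $\theta_0>0$.} Write $u=(1-\theta)G+\varphi$, with $\varphi\in W^{2,p}(T)$ and $p>1$ close to $1$. The difference $G_\tau-G_{\tau_0}$ is analytic in $\tau$ with values in $L^\infty$. So $e^{\pm2(1-\theta)G}$ is analytic in $(\theta,\tau)$ with values in $L^p$, and \eqref{eq:gauss} is an analytic equation in $L^p$. Its linearization in $(\varphi,U)$ has index one. By \eqref{eq:kernel} it is onto, and $Z$ is a coordinate on its kernel. The implicit function theorem gives (1).

\emph{Step 2: a polynomial form of the equation.} Let $\theta_0=0$. The model metrics develop poles near the puncture when $\theta$ is imaginary. We therefore pass to an equation for $v=e^{-u}$ that stays regular where $v=0$. Equation \eqref{eq:gauss} says that
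\[
I:=4(v_wv_{\bar w}-vv_{w\bar w})-Uv^4
\]
equals $1$. For any complex-valued $v$ and $W$, with $R=v_{ww}-Wv$, direct differentiation gives
\begin{equation}\label{eq:Iw}
I_w=4(Rv_{\bar w}-vR_{\bar w})-4v^2\Big(W_{\bar w}+\tfrac U2(v^2)_w\Big).
\end{equation}
Let $\wp=w^{-2}+O(|w|^2)$ be the Weierstrass function. Let $\B$ be the Beurling transform of the torus, normalized to kill constants and to have values of mean zero. It satisfies $\partial_{\bar w}\B=\partial_w$. It is bounded on $C^{1/2}(T)$ and analytic in $\tau$, by Schauder theory for $\partial_{\bar w}$. Our equation is
\begin{equation}\label{eq:poly}
v_{ww}=\Big(\frac{\theta^2-1}{4}\,\wp+b-\frac U2\,\B(v^2)\Big)v,\qquad b,U\in\C .
\end{equation}
Its solutions are smooth on $T^*$, and they satisfy $I_w=0$ by \eqref{eq:Iw}.

Let $X^k_\mu$ be the space of \emph{even} complex functions in $|w|^\mu C^{k,1/2}(T^*)$. Here the H\"older norms are taken in a metric that is cylindrical near $0$, and the weight is extended positively away from $0$. Let $\chi$ be an even cutoff equal to $1$ near $0$, and put $s=-\log|w|$. For $|\theta|<\frac14$ we look for solutions of the form
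\begin{equation}\label{eq:ansatz}
v=\chi\,|w|\,\frac{\sinh\theta(s+a)}{\theta}+\eta,\qquad a\in\C,\quad\eta\in X^2_{3/2}.
\end{equation}
Near $0$ the first term is annihilated by $\partial_w^2-(\theta^2-1)/4w^2$. Hence \eqref{eq:poly} is an equation in $X^0_{-1/2}$ that is analytic in $(\theta,\tau,a,\eta,b,U)$. Also, \eqref{eq:ansatz} gives $I\to1$ at $0$. So every solution of \eqref{eq:poly} of this form has $I\equiv1$.

\emph{Step 3: the index.} Let $D=\partial_w^2+\frac14\wp$. The homogeneous solutions of its model $\partial_w^2+1/4w^2$ are $|w|\bar w^j$ and $s|w|\bar w^j$, for $j\in\Z$. The even ones have odd integer growth rates, and there are two for each such rate. We use the theory of elliptic operators on cylindrical ends \cite{LM,MP}. For $\mu\notin\Z$ it gives the following.
\begin{itemize}
\item The operator $D:X^2_\mu\to X^0_{\mu-2}$ is Fredholm. Since $D$ is its own transpose, the cokernel is dual to the kernel on $X^2_{-\mu}$.
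\item As $\mu$ increases past a growth rate, the index drops by the number of model solutions of that rate.
\item If $v\in X^2_{1/2}$ and $Dv\in X^0_{-1/2}$, then $v\in\chi|w|(\C s+\C)+X^2_{3/2}$.
\end{itemize}
The indices at $\mu=\pm\frac12$ are thus both equal and opposite, so they vanish. The index at $\mu=\frac32$ is therefore $-2$. At $\theta=0$, the linearization of \eqref{eq:poly} in $\eta$ is $D$ plus a compact operator. So the linearization in $(a,\eta,b,U)$ has complex index one.

\emph{Step 4: the cusp.} The critical solution at $\theta=0$ is even, by uniqueness. Near $0$ write $v=|w|se^{h}$. Then $h$ is bounded, and by \eqref{eq:gauss} its cylindrical Laplacian tends to $0$. Interior estimates show that translates of $h$ subconverge in $C^2$ to bounded harmonic functions on the cylinder, and these are constant. Hence $W=v_{ww}/v$ satisfies $w^2W\to-\frac14$.

By \eqref{eq:Iw}, $W+\frac14\wp+\frac U2\B(v^2)$ is an elliptic function. It has at most one simple pole, so it is a constant $b$. Thus \eqref{eq:poly} holds. The third property in Step 3 gives $v=\chi|w|(\alpha s+a)+\eta$, and $I=1$ together with $v>0$ forces $\alpha=1$. So $v$ has the form \eqref{eq:ansatz}.

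An element of the kernel of the linearization has $\dot I=0$, by the argument of Step 2. So $\dot u=-\dot v/v$ is a bounded solution of the linearized Gauss equation. By \eqref{eq:kernel} the kernel has dimension at most one, since $\dot v$ and $\dot U$ determine $\dot b$. The linearization is therefore onto, and $Z=U\int v^2$ is a coordinate on its kernel. So the nearby solutions of \eqref{eq:poly} form an analytic family parametrized by $(\theta,\tau,Z)$.

Let $\theta\ge0$ and $Z$ be real. Then $v$ has no zeros, by \eqref{eq:ansatz} near $0$ and by continuity elsewhere. The pair $(\bar v,\bar U)$ also has $I=1$. By \eqref{eq:Iw} and \eqref{eq:ansatz},
\[
\bar v_{ww}/\bar v-\tfrac14(\theta^2-1)\wp+\tfrac12\bar U\,\B(\bar v^2)
\]
is an elliptic function that is $O(|w|^{-3/2})$ at $0$. It is therefore constant, and evaluation at a point shows that it is close to $b$. So $\bar v$ is a nearby solution of \eqref{eq:poly} with the same parameters, and $\bar v=v$. Thus $u=-\log v$ is a solution with cone angle $2\pi\theta$. This proves (1).

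\emph{Step 5: the critical point.} At the base point, $U_Z=0$ and $u_Z=-f/(2\int f\kappa^2dA)$. Differentiating \eqref{eq:gauss} twice gives
\[
Lu_{ZZ}=-4u_Z^2(e^{2u}+Ue^{-2u})-U_{ZZ}e^{-2u}.
\]
Pairing with $f$ gives \eqref{eq:UZZ}. So the equation $U_Z=0$ determines $Z$ as an analytic function of $(\theta,\tau)$. For this $Z$, the function $-u_Z$ is bounded and lies in the kernel of $L$. Outside a small disk about $0$ it is positive by continuity. Inside the disk the potential of $L$ is positive, so $-u_Z>0$ by the maximum principle. The solution is therefore critical.
\end{proof}

For fixed $\theta>0$ and $\tau$, both constructions give a curve of solutions through $u_*$ that is continuous in the uniform norm. By the uniqueness in Step 1, the local functions $U(\theta,\tau,Z)$ agree near $Z=Z_*$.

At the other end of the interval of angles we meet the Eisenstein series
\[
E(\tau)=\sum_{(j,k)\in\Z^2\setminus\{0\}}\frac{y^3}{|j+k\tau|^6}.
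\]

\begin{pro}\label{pro:sol}
Put $\epsilon=1-\theta$. As $\epsilon\to0$, in $C^\infty_{\rm loc}(\H)$,
\[
U_*=\pi^2\epsilon^2+O(\epsilon^3),\qquad A_*=\pi\epsilon+\pi^{-2}\epsilon^4E+O(\epsilon^5).
\]
\end{pro}

\begin{proof}
Write
\[
\sqrt U=\pi\epsilon r,\qquad e^{2u}=\sqrt U e^{2\xi},\qquad \xi=m+\epsilon(G+\varphi),\qquad f=1+h,
\]
where $r,m\in\R$ and $\varphi,h\in W^{2,2}(T)$ have mean zero. Both \eqref{eq:gauss} and $Lf=0$ follow from the system
\begin{gather*}
\Delta\varphi=2\pi(r\cosh2\xi-1),\qquad \int f\sinh2\xi=0,\\
\Delta h=4\pi\epsilon r\Big(f\sinh2\xi-\int f\sinh2\xi\Big).
\end{gather*}
This system is analytic near $\epsilon=0$, where it has the solution $(r,m,\varphi,h)=(1,0,0,0)$. Its linearization there is $(\Delta\dot\varphi-2\pi\dot r,\,2\dot m,\,\Delta\dot h)$, which is invertible. We obtain a solution analytic in $(\epsilon,\tau)$. For small $\epsilon>0$ it is the critical one, because $f>0$. Since $r=1+O(\epsilon)$, the formula for $U_*$ follows.

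As $\int G=0$, the second equation gives $m=O(\epsilon^2)$. The third then gives $\Delta h=8\pi\epsilon^2G+O(\epsilon^3)$. Therefore
\[
A_*-Z_*=\frac12\int\frac{\Delta f}f=\frac12\int\frac{|\nabla f|^2}{f^2}
=32\pi^2\epsilon^4\int|\nabla\Delta^{-1}G|^2+O(\epsilon^5).
\]
The nonzero eigenvalues of $-\Delta$ are $\lambda=4\pi^2|j+k\tau|^2/y$, and the Fourier coefficients of $G$ are $2\pi/\lambda$. So the last integral is $\sum4\pi^2\lambda^{-3}=E/16\pi^4$. Now add $A_*+Z_*=2\pi\epsilon$.
\end{proof}

\section{Two equations for a minimal foliation}\label{sec:equations}

Put $P=U/y^2$ and $P_*=U_*/y^2$. Thus $P=|Q|^2$ when $q=Q\,d\zeta^2$. Define an $\SL_2(\Z)$-invariant metric on $\H$ by
\[
\gm_\theta=P_*(\theta,\tau)\,|d\tau|^2 .
\]

Let $\theta=1/n$, and fix a closed surface $S$ that regularly covers $O_n$. A holomorphic quadratic differential on $O_n$ has at most a simple pole on $T$, so it is a multiple of $dw^2$. Hence a minimal surface of type $n$ that is not totally geodesic gives a solution of \eqref{eq:gauss}. Conversely, a solution and a choice of $\arg c$ pull back to smooth data on $S$. By Bonnet's theorem they define a minimal immersion $\widetilde S\to\H^3$, equivariant under a \emph{holonomy} representation of $\pi_1O_n$.

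Take such an immersion with $u$ critical, and move it with normal speed $f$. The standard variation formulas are
\[
\dot g=2f\,\II,\qquad \dot{\II}=-\nabla_g^2f+f(1+\kappa^2)g .
\]
Let $\nu=f\bar ce^{-2u}$, and write the trace-free Hessian as $\nabla_0^2f=2\re(f_{;ww}dw^2)$. Since $\Delta_gf=2(1-\kappa^2)f$, the variation agrees to first order with $(g_t,\re q_t)$, where
\begin{equation}\label{eq:family}
g_t=e^{2u}\frac{|dw+t\nu\,d\bar w|^2}{1-|t\nu|^2},\qquad
q_t=(c-2tf_{;ww})(dw+t\nu\,d\bar w)^2 .
\end{equation}
The associate surface with differential $e^{-i\alpha}q$ has the same Jacobi field. Its variation is $(g_t,e^{-i\alpha}q_t)$ with $t\in e^{i\alpha}\R$. So \eqref{eq:family} solves the Gauss and Codazzi equations to first order in the \emph{complex} parameter $t$.

Let $\omega_t=p_t(dw+t\nu\,d\bar w)$ be the $g_t$-holomorphic one-form on $T$ with periods $1$ and $\tau(t)$. Both $p_t$ and $\tau(t)$ are holomorphic in $t$ \cite{AB}. The bilinear relation $\int\omega_0\wedge\omega_t=\tau(t)-\tau(0)$ gives
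\begin{equation}\label{eq:taudot}
\tau'(0)=-2iy^2\,\overline Q\int fe^{-2u}.
\end{equation}
Let $e^{2\sigma_t}g_t$ be the exact solution with modulus $\tau(t)$ and with $Z$ fixed at its initial value. The implicit function argument of Proposition~\ref{pro:analytic}, applied on $S$, shows that $\sigma_t$ is smooth in $t$.

\begin{lem}\label{lem:first}
We have $\sigma_t=O(|t|^2)$ and $q_t=(Q+Q't)\,\omega_t^2+O(|t|^2)$, where
\begin{equation}\label{eq:Qdot}
Q'=Q\,\tau'(0)\,\partial_\tau\log P_* .
\end{equation}
\end{lem}

\begin{proof}
By the Codazzi equation, $q_t/\omega_t^2$ is constant on $T$ to first order. It is holomorphic in $t$, so it has the stated form for some $Q'$. Now subtract the linearized Gauss equations of $g_t$ and of $e^{2\sigma_t}g_t$. By \eqref{eq:kernel}, $|Q+Q't|^2$ agrees with $P(\tau(t),Z)$ to first order, and $\dot\sigma$ is a multiple of $f$. Both families of metrics have constant area, so $\dot\sigma=0$. Finally, $\partial_\tau P=\partial_\tau P_*$ because $P_Z=0$. Thus $\re(tQ'/Q)=\re(t\tau'(0)\partial_\tau\log P_*)$ for all $t\in\C$.
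\end{proof}

\begin{pro}\label{pro:geodesic}
The moduli of the leaves of a minimal foliation of type $n$ trace out a geodesic of $\gm_{1/n}$, along which $Q\,d\tau$ is parallel. Extend this geodesic maximally, and extend $Q\,d\tau$ by parallel transport. Then $A_*$ and the squared traces of the holonomy are constant along the extension.
\end{pro}

\begin{proof}
The normal speed is a positive Jacobi field, so every leaf is critical. Hence \eqref{eq:taudot} and \eqref{eq:Qdot} hold at every time. The Christoffel symbol of $\gm_\theta$ is $\partial_\tau\log P_*$, so \eqref{eq:Qdot} says that $Q\,d\tau$ is parallel. By \eqref{eq:taudot}, $Q\dot\tau$ is nonzero and has constant argument. So the unit tangent is parallel.

The leaves have equal areas, by the first variation formula, and they share the holonomy of the ambient orbifold. By Proposition~\ref{pro:analytic}, the area and the squared traces are analytic along the extension. They are therefore constant on all of it.
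\end{proof}

\begin{pro}\label{pro:toda}
For all $\theta\in[0,1)$ we have, at $Z=Z_*$,
\begin{equation}\label{eq:toda}
4\,\partial_\tau\partial_{\bar\tau}\log P+P_{ZZ}=0 .
\end{equation}
Consequently $\gm_\theta$ has negative curvature.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:analytic}, the left side is analytic in $\theta$ on a neighborhood of $[0,1)$. The numbers $1/n$ accumulate at $0$, so it suffices to treat $\theta=1/n$. We may then integrate by parts on $S$. In this proof all norms, derivatives and integrals on the surface refer to $g$.

Let $\square=4\partial_t\partial_{\bar t}$ at $t=0$, and let $K_t$ be the curvature of $g_t$. The Gauss equation for $e^{2\sigma_t}g_t$ is
\[
-\Delta_{g_t}\sigma_t+K_t+e^{2\sigma_t}+\kappa_t^2e^{-2\sigma_t}=0,\qquad
\kappa_t^2=P\,|p_t|^4(1-|t\nu|^2)^2e^{-4u}.
\]
Since $\sigma_t=O(|t|^2)$ and $Lf=0$, this yields
\begin{equation}\label{eq:second}
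\nabla_t\kappa_t^2=-\nabla_tK_t,\qquad \int f\,(\square K_t+\square\kappa_t^2)=0 .
\end{equation}

Let $t=re^{i\alpha}$, and rotate the flat coordinates so that $e^{-i\alpha}c>0$. In these coordinates $g_t=\operatorname{diag}(e^{2u+2a},e^{2u-2a})$, with $a=\operatorname{artanh}(rf\kappa)$. Hence
\[
-e^{2u}K_t=\partial_1\big(e^{-2a}\partial_1(u-a)\big)+\partial_2\big(e^{2a}\partial_2(u+a)\big).
\]
Expanding, and using $d\kappa=-2\kappa\,du$, we find at $r=0$
\[
\partial_rK_t=\langle\re(e^{-i\alpha}q),\nabla_0^2f\rangle,\qquad
\partial_r^2K_t=-\operatorname{div}\big(4f\kappa^2\nabla f+f^2\nabla\kappa^2\big).
\]
So $|\nabla_tK_t|^2=2\kappa^2|\nabla_0^2f|^2$, and
\begin{equation}\label{eq:boxK}
\int f\,\square K_t=\int 4\kappa^2f|\nabla f|^2-4\kappa^2(1-\kappa^2)f^3 .
\end{equation}
Since $\log|p_t|$ is harmonic in $t$ and $|\nu|=f\kappa$, the first equation of \eqref{eq:second} gives
\begin{equation}\label{eq:boxkappa}
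\square\kappa_t^2=\kappa^2\,\square\log P-8f^2\kappa^4+2|\nabla_0^2f|^2 .
\end{equation}
Multiply Bochner's formula for $f$ by $f$ and integrate. With $K=-1-\kappa^2$ and $\Delta f=2(1-\kappa^2)f$, the result is
\begin{align*}
\int f|\nabla_0^2f|^2&=\int\tfrac32|\nabla f|^2\Delta f+\tfrac12f(\Delta f)^2-Kf|\nabla f|^2\\
&=\int(4-2\kappa^2)f|\nabla f|^2+2(1-\kappa^2)^2f^3 .
\end{align*}
Insert this, \eqref{eq:boxK} and \eqref{eq:boxkappa} into \eqref{eq:second}. Using $\int f|\nabla f|^2=\int(\kappa^2-1)f^3$, we obtain
\[
\square\log P\int f\kappa^2=\int(12\kappa^2-4)f^3-8f|\nabla f|^2=4\int f^3(1+\kappa^2).
\]
By \eqref{eq:taudot}, $|\tau'(0)|^2=4(\int f\kappa^2)^2/P$. Comparison with \eqref{eq:UZZ} gives \eqref{eq:toda}.

Finally, $P_*(\tau)\ge P(\tau,Z_*(\tau_0))$ near any $\tau_0$, with equality at $\tau_0$. Hence $4\partial_\tau\partial_{\bar\tau}\log P_*\ge-P_{ZZ}>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:global} and \ref{thm:local}}\label{sec:proof}

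We let $\SL_2(\Z)$ act on $\H$ as the mapping class group of $T$. The \emph{height} of $\tau$ is the largest value of $y$ on its orbit.

The metric $\gm_\theta$ is incomplete, so we modify it at large heights. Let $\widetilde{\max}$ be a regularized maximum. This is a smooth convex function of two variables that is nondecreasing in each, commutes with adding a common constant, and equals the maximum when its arguments differ by at least $1$. For small $\delta>0$ put
\[
\log U_\delta=\widetilde{\max}(\log U_*,\log\delta),\qquad \gm_{\theta,\delta}=U_\delta\,y^{-2}|d\tau|^2 .
\]
This invariant metric is negatively curved, by Proposition~\ref{pro:toda}, and it is bi-Lipschitz to the Poincar\'e metric. Its geodesics therefore minimize length and are Poincar\'e quasi-geodesics. It equals $\gm_\theta$ below any given height once $\delta$ is small.

\begin{lem}\label{lem:axis}
Each hyperbolic $\phi\in\SL_2(\Z)$ translates a unique geodesic $\gamma_{\phi,\theta}$ of $\gm_\theta$. This geodesic depends analytically on $\theta$ in a neighborhood of $[0,1)$.
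\end{lem}

\begin{proof}
The element $\phi$ has a unique axis for $\gm_{\theta,\delta}$, joining its fixed points. We bound the height of the axis independently of $\delta$. Suppose, after conjugating $\phi$, that the axis reaches $y=2Y$ with $Y\ge1$. Let $\beta$ be the arc of the axis in $\{y\ge Y\}$ through such a point.

The fixed points of $\phi$ are less than $j=|\tr\phi|$ apart. So the axis is disjoint from its translate by $j$, and the endpoints of $\beta$ are at most $j$ apart. Put $\mu=\max(Y^{-1},\sqrt\delta)$. By Lemma~\ref{lem:size}, the horizontal segment between these endpoints has length at most $Cj\mu/Y$, while $\beta$ has length at least $\mu/C$. Since $\beta$ minimizes length, $Y\le C^2j$.

So for small $\delta$ the axis is a geodesic of $\gm_\theta$. Conversely, a geodesic of $\gm_\theta$ translated by $\phi$ has bounded height, so it is this axis. Closed geodesics in negative curvature are nondegenerate. Analyticity now follows from Proposition~\ref{pro:analytic} and the implicit function theorem.
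\end{proof}

\begin{lem}\label{lem:eisenstein}
The function $E$ is not constant on any Poincar\'e geodesic segment.
\end{lem}

\begin{proof}
Otherwise it is constant on the whole geodesic, by analyticity. In terms of arclength $t$,
\[
E=\sum_{\xi}(e^t\xi_1^2+e^{-t}\xi_2^2)^{-3},
\]
where $\xi$ runs over the nonzero points of a lattice in $\R^2$. Since $E$ is bounded, $\xi_1\xi_2$ never vanishes. So $E=\sum a_\xi\cosh^{-3}(t-t_\xi)$, with $a_\xi>0$ and $t_\xi\in\R$.

For $|\eta|<\pi/2$ we have $|\cosh(x+i\eta)|\ge\cos\eta\cosh x$. So the series extends holomorphically to $|\im t|<\pi/2$, and it is still constant there. Let $t_0$ be one of the $t_\xi$. By dominated convergence,
\[
\lim_{\eta\to\pi/2}\cos^3\eta\;E(t_0+i\eta)=\sum_{t_\xi=t_0}a_\xi>0 .
\]
This is impossible for a constant function.
\end{proof}

\begin{pro}\label{pro:angles}
For each hyperbolic $\phi$, there are only finitely many $\theta\in[0,1)$ for which $A_*(\theta,\cdot)$ is constant on $\gamma_{\phi,\theta}$.
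\end{pro}

\begin{proof}
Let $\Phi(\theta)$ be the integral, over one period of $\gamma_{\phi,\theta}$, of the squared arclength derivative of $A_*$. It is analytic on a neighborhood of $[0,1)$. So it suffices to show that $\Phi(\theta)>0$ for $\theta$ near $1$.

Suppose that $\Phi(\theta_j)=0$ with $\theta_j\to1$. The points of height greater than $1$ form disjoint horodisks, and $\phi$ preserves none of them. So each $\gamma_{\phi,\theta_j}$ has an $\SL_2(\Z)$-translate meeting a fixed compact set. By Proposition~\ref{pro:sol}, $(\pi\epsilon)^{-2}\gm_\theta$ converges smoothly to the Poincar\'e metric, and $\pi^2\epsilon^{-4}(A_*-\pi\epsilon)$ converges to $E$. Segments of the translates therefore subconverge to a Poincar\'e geodesic segment on which $E$ is constant. This contradicts Lemma~\ref{lem:eisenstein}.
\end{proof}

It remains to show that only finitely many $\phi$ matter. The holonomy of a leaf detects its height, as follows.

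\begin{lem}\label{lem:thin}
There are constants $Y_0,\Lambda>1$, independent of $n\ge2$, with the following property. Let $\theta=1/n$ and $y\ge Y_0$. Let $H$ be the holonomy of a horizontal loop for the critical solution, with any choice of $\arg c$. Then
\[
Z_*\le\Lambda/y,\qquad \Lambda^{-1}\le y^2\,|\tr^2H-4|\le\Lambda .
\]
\end{lem}

\begin{proof}
The immersion of $\widetilde S$ has a positive Jacobi field, so it is stable. Schoen's estimate \cite{Sch} bounds the principal curvatures of complete two-sided stable minimal surfaces in $\H^3$ by a universal constant $\kappa_0$. At a maximum of $\psi$ on $S$, equation \eqref{eq:psi} gives $e^\psi\le1+\kappa_0^2$. Lemma~\ref{lem:size}, with $\theta_1=\frac12$, then gives
\begin{equation}\label{eq:kappa}
e^{2u}\ge C^{-1}y(1+d)^{-2},\qquad \kappa\le C(1+d)^2/y^2,\qquad Z_*\le C/y .
\end{equation}

Take any sequence of such solutions with $y\to\infty$. It suffices to show that $y^2(\tr^2H-4)$ has a finite nonzero limit along a subsequence. Use the coordinate $z=\zeta/y$ on the strip $0<\im z<1$. The metrics are bounded below by \eqref{eq:kappa}, and above by the Poincar\'e metric of the strip, by the Ahlfors--Schwarz lemma. The differentials $q=yc\,dz^2$ are bounded, by Lemma~\ref{lem:size}. The data have period $1/y$. So a subsequence converges smoothly on compact sets to data invariant under all real translations. By \eqref{eq:kappa}, the limiting $\kappa$ tends to $0$ at the edges of the strip.

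Normalize $\max f=1$. At a maximum point on $S$ we have $\kappa\ge1$, so by \eqref{eq:kappa} these points stay away from the edges. We obtain a limit $f\ge0$ that has an interior maximum equal to $1$ and satisfies $\Delta_gf=2(1-\kappa^2)f$. If $\kappa\le1$ everywhere, then $f\equiv1$ and $\kappa\equiv1$, which is false. So $\kappa>1$ on some horizontal line.

Along this line, the frame equations converge to an equation with a constant coefficient $X\in\mathfrak{sl}_2(\C)$. Hence, up to conjugation, $H=\exp((X+o(1))/y)$, and
\[
y^2(\tr^2H-4)\to-4\det X .
\]
Let $k_g$, $k_n$ and $\tau_g$ be the geodesic curvature, normal curvature and geodesic torsion of the line. Per unit length, $X$ translates along the tangent and rotates by the Darboux vector. So its squared complex length $-4\det X$ is a positive multiple of $(1\pm i\tau_g)^2-k_n^2-k_g^2$. Since $k_n^2+\tau_g^2=\kappa^2$, the real part of this number is $1-\kappa^2-k_g^2<0$.
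\end{proof}

\begin{pro}\label{pro:finite}
There are primitive hyperbolic matrices $\phi_1,\dots,\phi_k$ such that, for every $n\ge2$, the maximal geodesic of any minimal foliation of type $n$ is an $\SL_2(\Z)$-translate of some $\gamma_{\phi_i,1/n}$.
\end{pro}

\begin{proof}
Call the geodesic $\gamma$. Suppose that, after a change of marking, it contains a point with $y>\Lambda Y_0$. By Proposition~\ref{pro:geodesic}, $\tr^2H$ is constant on $\gamma$. By Lemma~\ref{lem:thin}, $y$ varies by a factor of at most $\Lambda$ as long as $y\ge Y_0$. So $\gamma$ stays between two horizontal lines. It is then a complete geodesic of some $\gm_{1/n,\delta}$, hence a quasi-geodesic with both ends at $\infty$. This is impossible. So $\gamma$ has height at most $\Lambda Y_0$, and it is complete.

Project $\gamma$ to the quotient of $\H$ by the level three congruence subgroup. The image lies in a compact set $\mathcal K$ independent of $n$, and in a level set of $A_*(1/n,\cdot)$. This function is not constant, because $Z_*>0$ and $Z_*\to0$ as $y\to\infty$.

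These level sets have uniformly bounded length in $\mathcal K$. Indeed, cover $\mathcal K$ by finitely many closed coordinate squares. The fibers of a compact subanalytic family have a bounded number of components \cite[Theorem~3.14]{BiM}. Since $A_*$ is analytic near $[0,\frac12]\times\mathcal K$, this bounds the number of components in which a level set meets a line in a square, uniformly in $\theta$ and in the level. For a non-constant analytic function, almost every line meets a given level set in a finite set. Crofton's formula now bounds the length.

A geodesic segment that does not close up has finitely many self-crossings, so its length equals that of its image. Hence $\gamma$ projects to a closed geodesic of bounded length in $\mathcal K$. Such curves lie in finitely many free homotopy classes. The element translating $\gamma$ is hyperbolic, because $\gamma$ is a quasi-geodesic. By the uniqueness in Lemma~\ref{lem:axis}, its primitive root has the same axis.
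\end{proof}

Apply Proposition~\ref{pro:angles} to $\phi_1,\dots,\phi_k$. Together with Propositions~\ref{pro:geodesic} and~\ref{pro:finite}, this gives an integer $n_0$ such that
\begin{equation}\label{eq:none}
\text{for $n\ge n_0$ there is no minimal foliation of type $n$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $S$ be a stable minimal surface of type $n$ that is not isolated. Both properties pass to finite covers, so we may assume that $S\to O_n$ is regular. Pull back the ambient metric by the normal exponential map. Near $S$ this metric is determined by the fundamental forms, so the deck group acts on it by isometries.

Since $S$ is not isolated, its Jacobi operator has a kernel. By stability, the kernel is spanned by an invariant function $f>0$. By the analytic implicit function theorem, for each small $t$ there is a unique small function $\eta_t$ such that $\eta_t-tf\perp f$ and the graph of $\eta_t$ has mean curvature $\beta(t)f$ for some number $\beta(t)$. Moreover, $\beta$ is analytic and $\eta_t=tf+O(t^2)$. Uniqueness makes $\eta_t$ invariant.

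Every nearby minimal graph is one of these graphs. So the zeros of $\beta$ accumulate at $0$, and $\beta\equiv0$. The graphs then descend to a minimal foliation of type $n$, contrary to \eqref{eq:none}. The last assertion of the theorem follows, because a leaf of a foliation by closed minimal surfaces is stable and not isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The manifold $M$ covers the orbifold mapping torus of $\phi:O_n\to O_n$, whose group is $\pi_1O_n\rtimes\Z$. Minimal fibrations lift to finite covers, so we may assume that this covering is regular. Let $S$ be a connected fiber. The monodromy is pseudo-Anosov, so $M$ is hyperbolic \cite{Thu}. By Mostow rigidity, the action of $\pi_1M$ on $\H^3$ extends to $\pi_1O_n\rtimes\Z$. Thus the finite group $\pi_1O_n/\pi_1S$ acts isometrically on $\widehat M=\H^3/\pi_1S\cong S\times\R$, and it preserves each end.

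A minimal fibration lifts to a foliation of $\widehat M$ by closed minimal surfaces. By the maximum principle, every closed connected minimal surface in $\widehat M$ is a leaf. So the finite group permutes the leaves. It preserves their order, so it fixes each of them. The quotient of a leaf is a two-orbifold with group $\pi_1O_n$, hence is $O_n$. We thus have a minimal foliation of type $n$, and $n<n_0$ by \eqref{eq:none}.

The geodesic of this foliation is translated by a nonzero power of $\phi$. By Proposition~\ref{pro:finite}, it is also the axis of a conjugate of some $\phi_i$. The two matrices therefore have the same fixed points. Since $\phi_i$ is primitive, $\pm\phi$ is a power of that conjugate.
\end{proof}

\section{Examples in every large genus}\label{sec:example}

Let $g\ge2$ and $n=2g-1$. Send the two generators of $\pi_1T^*$ to the permutations $j\mapsto j+1$ and $j\mapsto-j$ of $\Z/n$. Their commutator is $j\mapsto j\pm2$, which is an $n$-cycle. So the corresponding square-tiled surface $S\to T$ has degree $n$ and is totally ramified over $0$. It has genus $g$, by the Riemann--Hurwitz formula.

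A subgroup of finite index in $\SL_2(\Z)$ lifts to $S$, and its hyperbolic elements lift to pseudo-Anosov maps. By Theorem~\ref{thm:global}, once $2g-1\ge n_0$, none of the resulting fibrations is isotopic to a minimal one.

The branching is essential. An unbranched torus bundle carries the Sol metric $dt^2+e^{2t}d\xi_1^2+e^{-2t}d\xi_2^2$, where $\xi_1,\xi_2$ are eigencoordinates of the monodromy. Its fibers are all minimal, with principal curvatures $\pm1$, and their moduli follow a Poincar\'e geodesic. This is the limit $\theta\to1$ of the picture above. Proposition~\ref{pro:sol} shows how narrowly the nearby cone structures miss being minimally fibered: the relative variation of $A_*$ is only of order $(1-\theta)^3$.

\begin{thebibliography}{HPS}

\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

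\bibitem[And]{And} M. T. Anderson, \emph{Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. \textbf{58} (1983), 264--290.

\bibitem[BiM]{BiM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BF]{BF} C. P. Boyer and J. D. Finley, \emph{Killing vectors in self-dual, Euclidean Einstein spaces}, J. Math. Phys. \textbf{23} (1982), 1126--1130.

\bibitem[BrM]{BrM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem[Don]{Don} S. K. Donaldson, \emph{Moment maps in differential geometry}, Surv. Differ. Geom. \textbf{8} (2003), 171--189.

\bibitem[Has]{Has} J. Hass, \emph{Minimal and quasi-minimal fibrations of hyperbolic 3-manifolds}, arXiv:1512.04145.

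\bibitem[Hei]{Hei} M. Heins, \emph{On a class of conformal metrics}, Nagoya Math. J. \textbf{21} (1962), 1--60.

\bibitem[HPS]{HPS} M. Heusener, J. Porti and E. Su\'arez, \emph{Regenerating singular hyperbolic structures from Sol}, J. Differential Geom. \textbf{59} (2001), 439--478.

\bibitem[Hit]{Hit} N. Hitchin, \emph{Higgs bundles and diffeomorphism groups}, arXiv:1501.04989.

\bibitem[HL]{HL} Z. Huang and M. Lucia, \emph{Minimal immersions of closed surfaces in hyperbolic three-manifolds}, Geom. Dedicata \textbf{158} (2012), 397--411.

\bibitem[HW]{HW} Z. Huang and B. Wang, \emph{Complex length of short curves and minimal fibrations of hyperbolic three-manifolds fibering over the circle}, arXiv:1512.03858.

\bibitem[KS]{KS} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles in 3-manifolds}, Geom. Dedicata \textbf{126} (2007), 187--254.

\bibitem[LM]{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.

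\bibitem[MP]{MP} V. G. Maz'ya and B. A. Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr. \textbf{81} (1978), 25--82.

\bibitem[Mon]{Mon} V. Moncrief, \emph{Reduction of the Einstein equations in $2+1$ dimensions to a Hamiltonian system over Teichm\"uller space}, J. Math. Phys. \textbf{30} (1989), 2907--2914.

\bibitem[Sch]{Sch} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Ann. of Math. Stud. \textbf{103} (1983), 111--126.

\bibitem[Tau]{Tau} C. H. Taubes, \emph{Minimal surfaces in germs of hyperbolic 3-manifolds}, Geom. Topol. Monogr. \textbf{7} (2004), 69--100.

\bibitem[Thu]{Thu} W. P. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

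\bibitem[Uhl]{Uhl} K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic 3-manifolds}, Ann. of Math. Stud. \textbf{103} (1983), 147--168.

\bibitem[WW]{WW} M. Wolf and Y. Wu, \emph{Non-existence of geometric minimal foliations in hyperbolic three-manifolds}, arXiv:1901.02983.

\end{thebibliography}
\end{document}
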